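# A short proof of the ACC for minimal log discrepancies on smooth threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawakita proved that five conjectures on minimal log discrepancies of smooth threefolds are equivalent, and later used this reduction to prove them. We prove all five directly. Besides resolution of singularities, the proof uses only the Kollár–Shokurov connectedness theorem, with its corollary on inversion of adjunction, and the codimension formula for contact loci of arcs.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. Let $P\in X$ be the germ of a smooth threefold, with maximal ideal $\mathfrak m$. An $\mathbb R$-ideal is a formal product $\mathfrak a=\prod_h\mathfrak a_h^{r_h}$ with real exponents $r_h>0$. We write $\mathfrak a\in I$ if all $r_h$ lie in $I\subset\mathbb R_{>0}$.

For a divisor $E$ over $X$, let $A(E)$ be its log discrepancy with respect to $X$, and put
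$$a_E(X,\mathfrak a)=A(E)-\sum_h r_h\operatorname{ord}_E\mathfrak a_h .$$
The infimum of these numbers over all $E$ with centre $P$ is $\operatorname{mld}_P(X,\mathfrak a)\in\mathbb R_{\ge0}\cup\{-\infty\}$. Such an $E$ *computes* the mld if it attains the infimum, or if $a_E(X,\mathfrak a)<0$.

**Theorem 1.** *The following hold, where $P\in X$ ranges over all germs of smooth threefolds.*

* **(A)** *If $I$ satisfies the DCC, then $\{\operatorname{mld}_P(X,\mathfrak a):\mathfrak a\in I\}$ satisfies the ACC.*
* **(B)** *If $I$ satisfies the DCC and $a\ge0$, then $\{t\ge0:\operatorname{mld}_P(X,\mathfrak a\mathfrak b^t)=a\text{ for some }\mathfrak a,\mathfrak b\in I\}$ satisfies the ACC. As always for thresholds, $\mathfrak b$ is non-trivial at $P$.*
* **(C)** *If $I$ is finite, there is $l$ such that $\prod\mathfrak a_h^{r_h}$ and $\prod\mathfrak b_h^{r_h}$ have the same mld at $P$ whenever $r_h\in I$ and $\mathfrak a_h+\mathfrak m^l=\mathfrak b_h+\mathfrak m^l$ for all $h$.*
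* **(D)** *If $I$ is finite, there is $l$ such that, for every $\mathfrak a\in I$, some $E$ with $A(E)\le l$ computes $\operatorname{mld}_P(X,\mathfrak a)$.*
* **(E)** *For rational $q>0$ and $s\ge0$, there is $l$ such that, for every ideal $\mathfrak a$ with $(X,\mathfrak a^q)$ canonical, some $E$ with $A(E)\le l$ computes $\operatorname{mld}_P(X,\mathfrak a^q\mathfrak m^s)$.*

In particular the five statements are equivalent, which is the main theorem of [K21]. The other results announced in the introduction of [K21] are special cases of (E).

### Previous work

Mustață and Nakamura [MN] proved (C) ⇔ (D) ⇒ (A) on any fixed klt germ. They also proved (D) for surfaces and for monomial ideals.

Kawakita [K21] proved the equivalence of (A)–(E). His proof uses:

* generic limits of ideals and lc centres over power series rings;
* the discreteness of log discrepancies and Stepanov's ACC for canonical thresholds;
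* the minimal model program and the classification of divisorial contractions to smooth and quotient points;
* the surface case and precise inversion of adjunction.

Building on that paper, he proved (E), and hence Theorem 1, in [K23]. He extended the ACC to any fixed threefold in [K24]. The recent preprint [CL] treats bounded threefolds.

### What is new

The statement of Theorem 1 is Kawakita's. The proof here is new. It replaces both the reduction in [K21] and its sequel [K23], and uses none of the tools just listed. We aim at the following estimate, from which Theorem 1 follows quickly.

**Theorem 2.** *For finite $I$ there is $L$ such that, for every $\mathfrak a\in I$ on a smooth threefold germ, $\operatorname{mld}_P(X,\mathfrak a)$ is computed by a divisor $E$ with $A(E)\le L\operatorname{ord}_E\mathfrak m$.*

A root extraction turns Theorem 2 into a gap theorem for valuations of $k[x,y,t]$ with $v(t)=1$ (Theorem 3). We show that a counterexample to the gap theorem is nearly monomial. We then lower its weights by a fixed vector, contradicting its minimality.

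Some ideas come from earlier work. Maximising the weights of coordinates and bounding the degree of the centre is as in [K21, §9]. Lemma 4 refines the argument of [K17, Proposition 6]. Connectedness was applied to $\mathfrak m$-adic semicontinuity in [dFEM]. Lemma 7 is a semicontinuity argument for jets in the spirit of [EMY], and a weighted degeneration also occurs in the last step of [K23]. No result of these papers is used.

## 2. Standard facts

**(F1) Connectedness and inversion of adjunction** [KM, Theorems 5.48 and 5.50]. Let $\mathfrak c$ be an $\mathbb R$-ideal on a smooth variety $Z$.

1. Let $B\to Z$ be proper and birational, with $B$ normal. The union of the centres on $B$ of all divisors with $a_E(Z,\mathfrak c)\le0$ is a finite union of such centres. It meets each fibre of $B\to Z$ in a connected set.
2. Let $F=\{\tau=0\}$ be a smooth prime divisor such that $(F,\mathfrak c|_F)$ is klt. Then $F$ is the only divisor $E$ with $a_E(Z,(\tau)\mathfrak c)\le0$ whose centre meets $F$.

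The reference treats $\mathbb Q$-divisors. To pass to $\mathbb R$-ideals, raise the exponents slightly and replace the ideals by general members with small coefficients.

**(F2) Contact loci** [ELM, Theorem 2.1, Corollaries 2.4 and 2.6]. Take finitely many $g_\nu\in k[x,y,t]$ and integers $m_\nu\ge0$. The set of arcs in $\mathbb A^3$ with $\operatorname{ord}t=1$ and $\operatorname{ord}g_\nu\ge m_\nu$ for all $\nu$ has codimension
$$\min\{A(E):\operatorname{ord}_Et=1,\ \operatorname{ord}_Eg_\nu\ge m_\nu\text{ for all }\nu\}.$$
Both sides are $\infty$ if the set is empty. This is the decomposition in [ELM], applied to a log resolution of $t$ and the non-zero $g_\nu$. It holds over $k$ by the Lefschetz principle.

**(F3) Ramification** [KM, proof of Proposition 5.20]. Let $\phi:Z'\to Z$ be a dominant, generically finite morphism of smooth varieties. For a divisor $E'$ over $Z'$, the valuation $\operatorname{ord}_{E'}$ restricts to $c\operatorname{ord}_E$, for a divisor $E$ over $Z$ and an integer $c\ge1$. Every $E$ arises in this way, and
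$$cA(E)=A(E')+\operatorname{ord}_{E'}(\operatorname{Jac}\phi).$$

## 3. The gap theorem

In Sections 3–5, fix $r_1,\dots,r_e>0$. The set $\Sigma=\sum_h r_h\mathbb N$ has finitely many elements in any bounded interval. Choose $\delta>0$ with $\Sigma\cap(1,1+\delta)=\emptyset$.

Let $R=k[x,y,t]$, and let $\mathfrak a=\prod_h\mathfrak a_h^{r_h}$ with non-zero ideals $\mathfrak a_h\subset R$. Let $\mathcal V$ be the set of valuations $v=\operatorname{ord}_E$, for divisors $E$ over $\operatorname{Spec}R$, such that $v(t)=1$. Put
$$\kappa(v)=A(E)-1\in\mathbb N,\qquad \ell(v)=\kappa(v)-v(\mathfrak a).$$
Thus $\ell(v)$ is the log discrepancy of $v$ for $(\mathbb A^3,(t)\mathfrak a)$. The only $v\in\mathcal V$ with $\kappa(v)=0$ is $\operatorname{ord}_t$.

Call $v\in\mathcal V$ a **record** if $\ell(v')>\ell(v)$ for all $v'\in\mathcal V$ with $\kappa(v')<\kappa(v)$. A record with $\kappa(v)>0$ satisfies $\ell(v)<\ell(\operatorname{ord}_t)\le0$, so $v(\mathfrak a)>\kappa(v)$.

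**Theorem 3.** *There is $\varepsilon>0$, depending only on $r_1,\dots,r_e$, such that $v(\mathfrak a)\ge(1+\varepsilon)\kappa(v)$ for every $\mathfrak a$ and every record $v$.*

We need three pieces of notation.

**Charts.** For real $i,j\ge0$, let $w_{i,j}$ be the monomial valuation giving $x,y,t$ the weights $i,j,1$. Put $\ell(i,j)=i+j-w_{i,j}(\mathfrak a)$. For integers $i,j\ge0$, put
$$R_{i,j}=k[\xi,\eta,t],\qquad \xi=x/t^i,\quad \eta=y/t^j,\qquad \mathfrak a'_h=t^{-w_{i,j}(\mathfrak a_h)}\mathfrak a_hR_{i,j}.$$
On this chart $w_{i,j}=\operatorname{ord}_t$. The set $\mathcal V$ of the chart consists of those $v\in\mathcal V$ with $v(x)\ge i$ and $v(y)\ge j$. The Jacobian is $t^{i+j}$, so the invariants on the chart, taken with respect to $\mathfrak a'$, are
$$\kappa'(v)=\kappa(v)-i-j,\qquad \ell'(v)=\ell(v)-\ell(i,j).\tag{1}$$
Hence a record remains a record on every chart where it has a centre. Also $\kappa(v)\ge v(x)+v(y)$, with equality only if $v=w_{v(x),v(y)}$.

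**Admissible coordinates.** Generators $x,y$ of $R$ over $k[t]$ are *admissible* for $v$ if
$$p:=v(x)\le q:=v(y)$$
and the residue of $x/t^p$ at $v$ is not in $k$. They exist: choose generators maximising $v(x)+v(y)$, and order them. If the residue were $c\in k$, then $x-ct^p$ would have larger value.

**Initial divisors.** For $0\ne f\in R$, take the terms of least $w_{i,j}$-weight and substitute $(\xi,\eta,1)$ for $(x,y,t)$. This gives a non-zero polynomial $\operatorname{in}_{i,j}f\in k[\xi,\eta]$.

Fix a finite generating set of each $\mathfrak a_h$. Let $G_h$ be the greatest common divisor of the $\operatorname{in}_{i,j}f$, over the generators $f$ of least weight. Put
$$\Delta_{i,j}=\sum_h r_h\operatorname{div}G_h ,$$
a divisor on $\mathbb A^2$. For integers $i,j$, it is the divisorial part of $\mathfrak a'|_{t=0}$ on the chart $R_{i,j}$.

Let $\deg_{i,j}$ be the degree with weights $i,j$ on $\xi,\eta$, extended linearly to divisors. Exponents of $t$ in $R$ are non-negative, so
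$$\deg_{i,j}\Delta_{i,j}\le w_{i,j}(\mathfrak a)=i+j-\ell(i,j).\tag{2}$$
Suppose $0<i\le j$. A polynomial of degree less than $i+j$ has no term divisible by $\xi\eta$ or $\eta^2$. So an irreducible curve with $\deg_{i,j}<i+j$ has the form
$$\xi=\text{const}\qquad\text{or}\qquad \eta=Q(\xi),\quad \deg Q<1+j/i.\tag{3}$$

## 4. Four lemmas

**Lemma 4.** *Let $v$ be a record with $n=\kappa(v)>0$, and take admissible coordinates.*

1. *$v(\mathfrak a)\ge(1+\delta)(n-p)$.*
2. *Some $v^-\in\mathcal V$ has $\kappa(v^-)=n-1$ and $v^-(\mathfrak a)\ge(1-2/n)\,v(\mathfrak a)$.*
3. *If $v\ne w_{p,q}$, the centre of $v$ on $R_{p,q}$ is a curve $\Gamma\subset\{t=0\}$ on which $\xi$ is non-constant. Its coefficient in $\Delta_{p,q}$ is at least $1+\delta$.*

*Proof.* Since $n\ge p+q\ge2p$, we have $n-p\ge n/2>0$. By (1) and admissibility, the centre of $v$ on $R_{p,0}$ is a curve. Blow up the successive centres of $v$, working at their generic points. Each centre dominates the previous one, so it is a curve until it becomes a divisor. This happens after finitely many steps [KM, Lemma 2.45]. Let $v_0=w_{p,0}$, and let $v_1,\dots,v_N=v$ be the exceptional valuations.

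At each centre, $t$ lies in the maximal ideal and has the least possible positive value. So $t$ is a regular parameter there, and it is a local equation of the new exceptional divisor at the next centre. All earlier exceptional divisors lie in $\{t=0\}$, so none of them contains that next centre. Therefore $v_i\in\mathcal V$ and $\kappa(v_i)=p+i$. In particular $N=n-p$. Moreover
$$\mu_i:=v_i(\mathfrak a)-v_{i-1}(\mathfrak a)\in\Sigma$$
is the order of $t^{-v_{i-1}(\mathfrak a)}\mathfrak a$ along the $i$-th centre.

We have $\mu_1\ge\dots\ge\mu_N$. Indeed, let $f$ have order $m$ in a two-dimensional regular local ring. Then $f/t^m$ restricts to a non-zero polynomial of degree at most $m$ on the $t$-chart of the exceptional line. So it has order at most $m$ at each point of that line.

Since $v$ is a record, $1-\mu_N=\ell(v_N)-\ell(v_{N-1})<0$. Hence every $\mu_i\ge1+\delta$, which gives part 1. For part 2, take $v^-=v_{N-1}$ and use $\mu_N\le v(\mathfrak a)/N$. For part 3, note that $v_i=w_{p,i}$ for $i\le q$. So $\Gamma$ is the $(q+1)$-st centre, and its coefficient is at least $\mu_{q+1}$. By admissibility, $\xi$ is non-constant on it. ∎

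**Lemma 5.** *Let $v\in\mathcal V$ satisfy $\ell(v)\le0$. Let $i,j$ be rational, with $0<i<v(x)$, $0<j<v(y)$ and $\ell(i,j)>0$. Then some irreducible curve through the origin has coefficient at least $1$ in $\Delta_{i,j}$.*

*Proof.* Choose an integer $m\ge1$ with $mi,mj\in\mathbb Z$, and substitute $t=\tau^m$. Consider the pair $(\mathbb A^3_{x,y,\tau},(\tau)\mathfrak a)$. Let $B$ be the weighted blow-up with weights $(mi,mj,1)$. Its exceptional divisor $F$ is the fibre over the origin, and has log discrepancy $m\,\ell(i,j)>0$.

The $\tau$-chart of $B$ is $\operatorname{Spec}k[\xi,\eta,\tau]$, with $\xi=x/\tau^{mi}$ and $\eta=y/\tau^{mj}$. On it, the crepant pull-back of the pair is $(\tau)^{1-m\ell(i,j)}\mathfrak a'$, where $\mathfrak a'|_F$ has divisorial part $\Delta_{i,j}$.

Any extension of $v$ is centred at the origin $o$ of this chart. By (F3), its log discrepancy is a positive multiple of $\ell(v)$, so it is at most $0$. The strict transform of $\{\tau=0\}$ also has log discrepancy at most $0$, and it meets $F$ outside the chart.

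By (F1)(1), some irreducible curve $\Gamma\subset F$ through $o$ lies in the centre of a divisor $E$ of log discrepancy at most $0$. Necessarily $E\ne F$. The log discrepancy of $E$ for the larger boundary $(\tau)\mathfrak a'$ on the chart is also at most $0$. By (F1)(2), the pair $(F,\mathfrak a'|_F)$ is not klt at the generic point of $\Gamma$. This says that $\Delta_{i,j}\ge\Gamma$. ∎

**Lemma 6.** *Let $v\in\mathcal V$ satisfy $\ell(v)\le0$, and put $p=v(x)$, $q=v(y)$. Suppose $0<p\le q<dp$ for an integer $d\ge2$. Suppose also that $\Delta_{p,q}\ge\Gamma$, where $\Gamma=\{\eta=c\xi^d\}$ and $c\ne0$. Then there is an integer $s$ with $0\le s<q/d$ and*
$$\ell(p-s,q-ds)\le d+1.$$

*Proof.* For real $s$, write $(i,j)=(p-s,q-ds)$ and $\Delta_s=\Delta_{i,j}$. Put $s_1=(q-p)/(d-1)$. On $[0,s_1]$ we have $0<i\le j<di$, and at $s_1$ we have $i=j$.

It suffices to find a real $s\in[0,s_1]$ with $\ell(i,j)\le0$. Indeed, rounding $s$ down raises $i+j$ by less than $d+1$ and does not lower $w_{i,j}(\mathfrak a)$.

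Suppose instead that $\ell(i,j)>0$ on the whole interval. By (2),
$$\deg_{i,j}\Delta_s<i+j\qquad(0\le s\le s_1).\tag{4}$$
Let $U=\{s\in[0,s_1]:\Delta_s\ge\Gamma\}$. Then $0\in U$. Also $s_1\notin U$, because there $\deg_{i,j}\Gamma=di\ge i+j$.

The monomial $x^\alpha y^\beta t^\gamma$ has weight $p\alpha+q\beta+\gamma-s(\alpha+d\beta)$. So decreasing $s$ slightly replaces each initial polynomial by its lowest $(1,d)$-homogeneous part. Increasing $s$ slightly replaces it by its highest such part. In both cases the set of generators of least weight can only shrink. Taking lowest or highest parts is multiplicative, so we obtain:

> (∗) Suppose $\Delta_s\ge\operatorname{div}\varphi$ with $\varphi$ irreducible. For $s'$ close to $s$, we have $\Delta_{s'}\ge\operatorname{div}\varphi_{\rm low}$ if $s'<s$, and $\Delta_{s'}\ge\operatorname{div}\varphi_{\rm high}$ if $s'>s$.

The equation of $\Gamma$ is $(1,d)$-homogeneous, so $U$ is open in $[0,s_1]$. Let $s>0$ be the least point outside $U$. It is rational: weights that agree at an irrational parameter agree identically, so $\Delta_{s'}$ is constant near an irrational parameter.

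By Lemma 5, $\Delta_s\ge\operatorname{div}\varphi$ for an irreducible $\varphi$ vanishing at the origin. This curve is not $\Gamma$, since $s\notin U$. By (3) and (4), up to a scalar,
$$\varphi=\xi\qquad\text{or}\qquad\varphi=\eta-Q(\xi),\quad Q(0)=0,\ \deg Q\le d.$$
Thus $\varphi_{\rm low}$ is, up to a scalar, either a positive power of $\xi$, or $\eta-c'\xi^d$ with $c'\ne c$. In both cases it is non-constant and prime to $\eta-c\xi^d$.

Take $s'<s$ close to $s$, with weights $(i',j')$. Since $s'\in U$, (∗) gives $\Delta_{s'}\ge\Gamma+\operatorname{div}\varphi_{\rm low}$. So $\deg_{i',j'}\Delta_{s'}\ge di'+i'>j'+i'$, contradicting (4). ∎

The last lemma lets us lower weights. It rests on the fact that $t+\lambda$ is a unit of $k[[t]]$ for $\lambda\ne0$.

**Lemma 7.** *Let $u_1,u_2\in\mathbb N$. Take finitely many $g_\nu\in R$ and $m_\nu,D_\nu\in\mathbb N$, such that $u_1\alpha+u_2\beta\le D_\nu$ for every term $x^\alpha y^\beta t^\gamma$ of $g_\nu$. Put*
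$$g_\nu^*=t^{D_\nu}g_\nu(t^{-u_1}x,\,t^{-u_2}y,\,t)\in R.$$
*If $v\in\mathcal V$ satisfies $v(g_\nu)\ge m_\nu$ for all $\nu$, then some $v^*\in\mathcal V$ satisfies $\kappa(v^*)\le\kappa(v)$ and $v^*(g_\nu^*)\ge m_\nu$ for all $\nu$.*

*Proof.* Choose $N\ge2$ with $N\ge m_\nu$ for all $\nu$. In the affine space $J=(k[t]/t^N)^2$, consider the closed set
$$W(g)=\{(z_1,z_2): g_\nu(z_1,z_2,t)\equiv0\bmod t^{m_\nu}\text{ for all }\nu\}.$$
An arc with $\operatorname{ord}t(\sigma)=1$ is uniquely of the form $(z_1(t(\sigma)),z_2(t(\sigma)),t(\sigma))$. So, modulo $\sigma^N$, the contact locus in (F2) is the product of $W(g)$ and the set $\{\operatorname{ord}t(\sigma)=1\}$, which has codimension one. Therefore
$$\operatorname{codim}_JW(g)=\min\{\kappa(v'):v'\in\mathcal V,\ v'(g_\nu)\ge m_\nu\text{ for all }\nu\}.$$
The same holds for $g^*$. It remains to show that $\dim W(g^*)\ge\dim W(g)$.

Let $W$ be a component of $W(g)$ of largest dimension. Let $Z$ be the closure of the image of
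$$W\times\mathbb A^1\to J\times\mathbb A^1,\qquad(z_1,z_2,\lambda)\mapsto\big((t+\lambda)^{u_1}z_1,\ (t+\lambda)^{u_2}z_2,\ \lambda\big).$$
This map is injective over $\lambda\ne0$, so $Z$ is irreducible of dimension $\dim W+1$. Its fibre $Z_0$ over $\lambda=0$ is non-empty, so $\dim Z_0\ge\dim W$.

The polynomial
$$(t+\lambda)^{D_\nu}g_\nu\big((t+\lambda)^{-u_1}x,\ (t+\lambda)^{-u_2}y,\ t\big)\in R[\lambda]$$
vanishes modulo $t^{m_\nu}$ on the image, hence on $Z$. Setting $\lambda=0$ gives $Z_0\subset W(g^*)$. ∎

## 5. Proof of Theorem 3

Consider sequences of data $(\mathfrak a,v,x,y)$, where $v$ is a record for $\mathfrak a$ and $x,y$ are admissible. We suppress the sequence index and freely discard finitely many terms. Call such a sequence **bad** if
$$n:=\kappa(v)\to\infty\qquad\text{and}\qquad\ell(v)=o(n).$$
Suppose Theorem 3 fails. Then there are records with $n>0$ for which $v(\mathfrak a)/n$ tends to $1$ strictly from above. Since $v(\mathfrak a)\in\Sigma$, this forces $n\to\infty$. So a bad sequence exists.

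### Step 1. Choice of a bad sequence

By Lemma 4(1), every bad sequence satisfies
$$\liminf p/n\ge\delta/(1+\delta).\tag{5}$$
Since $q\le n-p$, it also satisfies $\limsup q/p\le1/\delta$. So among the bad sequences on which $\lfloor q/p\rfloor$ is constant, we can choose one with the largest constant. Call this constant $d-1$. Then $d\ge2$ and
$$(d-1)p\le q<dp.$$
In each term, subtract from $y$ an element of $k[x,t]$ so as to make $q$ as large as possible. The coordinates remain admissible. By the choice of $d$, the displayed inequalities still hold for all but finitely many terms.

Put $w=w_{p,q}$. Either $v=w$ or $\kappa(w)<\kappa(v)$. In both cases $\ell(w)\ge\ell(v)$, so
$$w(\mathfrak a)\le p+q+o(n).\tag{6}$$

### Step 2. The record is nearly monomial

We claim that, along a subsequence,
$$0\le v(\mathfrak a)-w(\mathfrak a)=o(n).\tag{7}$$
The inequality holds because $v\ge w$ on $R$. The claim is clear if $v=w$ infinitely often, so assume $v\ne w$.

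Let $\Gamma$ be the curve in Lemma 4(3). By (2) and (6),
$$(1+\delta)\deg_{p,q}\Gamma\le p+q+o(n).$$
By (5), eventually $\deg_{p,q}\Gamma<p+q$. As $\xi$ is non-constant on $\Gamma$, (3) shows that $\Gamma$ is a graph $\eta=\sum_{\alpha\le d}c_\alpha\xi^\alpha$.

Replace $y$ by $y-\sum_{\alpha<d}c_\alpha t^{q-\alpha p}x^\alpha$, which lies in $R$. This does not lower $q$, so by maximality it leaves $q$, and hence $w$, unchanged. Now $\Gamma=\{\eta=c_d\xi^d\}$, and $c_d\ne0$ because $v(\eta)=0$.

Take $s$ from Lemma 6 and pass to the chart $R_{p-s,\,q-ds}$. There $v$ is a record for $\mathfrak a'$, with $n':=\kappa'(v)>0$. The chart coordinates are admissible and have values $s$ and $ds$. By (1),
$$0>\ell'(v)\ge\ell(v)-d-1,$$
so $\ell'(v)=o(n)$.

If $n'/n$ did not tend to $0$, a subsequence of these new data would be bad. By (5) it would eventually have $s>0$, and its ratio of weights would be $d$. This contradicts the choice of $d$. Hence $n'=o(n)$, and
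$$v(\mathfrak a)-w(\mathfrak a)\le v(\mathfrak a)-w_{p-s,\,q-ds}(\mathfrak a)=v(\mathfrak a')=n'-\ell'(v)=o(n).$$
This proves (7).

### Step 3. Lowering the weights

Put $b_h=w(\mathfrak a_h)$ and $m_h=v(\mathfrak a_h)-b_h\ge0$. By (7), $m_h=o(n)$. Pass to a subsequence on which $p/n$, $q/n$ and $b_h/n$ converge, with limits $\bar p$, $\bar q$ and $\bar b_h$. By (5) and (6),
$$\bar p,\bar q>0,\qquad\sum_h r_h\bar b_h\le\bar p+\bar q.$$
The sets
$$M_h=\{(\alpha,\beta)\in\mathbb N^2:\bar p\alpha+\bar q\beta\le\bar b_h\}$$
are finite and contain $(0,0)$. For $u\in\mathbb R_{>0}^2$, put $D_h(u)=\max_{M_h}(u_1\alpha+u_2\beta)$.

The function $\sum r_hD_h(u)-u_1-u_2$ is piecewise linear, with breaks along finitely many rational rays. It is non-positive at $(\bar p,\bar q)$. If that point has irrational slope, the function is linear near it, so it is also non-positive at a nearby rational point. In either case we can fix **positive integers** $u_1,u_2$, independent of the sequence index, such that the integers $D_h=D_h(u)\ge0$ satisfy
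$$\sum_h r_hD_h\le u_1+u_2.\tag{8}$$

For each generator $f$ of $\mathfrak a_h$, write in $R_{p,q}=k[\xi,\eta,t]$
$$t^{-b_h}f=g_f+\rho_f,$$
where $g_f$ collects the terms $\xi^\alpha\eta^\beta t^\gamma$ with $(\alpha,\beta)\in M_h$.

We show that $\rho_f$ is negligible. Since $f\in R$, every term satisfies $\gamma\ge p\alpha+q\beta-b_h$. Since $\bar p,\bar q>0$, there is a constant $\theta>0$ such that
$$\bar p\alpha+\bar q\beta-\bar b_h\ge2\theta(\alpha+\beta)\qquad\text{for all }(\alpha,\beta)\notin M_h.$$
Hence, far enough along the sequence, every term of every $\rho_f$ satisfies
$$\gamma\ge\theta n(\alpha+\beta)\ge m_h+u_1\alpha+u_2\beta.\tag{9}$$
Here we used $\alpha+\beta\ge1$ and $m_h=o(n)$.

Fix one such term of the sequence, with $p\ge u_1$ and $q\ge u_2$, and put
$$R^*=R_{p-u_1,\,q-u_2}=k[t^{u_1}\xi,\ t^{u_2}\eta,\ t]\subset R_{p,q}.$$
By (9), $\rho_f\in t^{m_h}R^*$. In particular $v(g_f)\ge m_h$.

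Apply Lemma 7 on $R_{p,q}$ to all the $g_f$. Written in the coordinates of $R^*$, the element $t^{D_h}g_f$ is exactly the polynomial $g_f^*$. We therefore obtain $v^*\in\mathcal V$, with a centre on $R^*$, such that $v^*(t^{D_h}g_f)\ge m_h$ for all $f$. Its invariant $\kappa$ on that chart is at most $n-p-q$. Using (1) and $\rho_f\in t^{m_h}R^*$, we get
$$\kappa(v^*)\le n-u_1-u_2,\qquad v^*(\mathfrak a_h)\ge m_h+b_h-D_h=v(\mathfrak a_h)-D_h .$$
By (8), $\ell(v^*)\le\ell(v)$, although $\kappa(v^*)<\kappa(v)$. So $v$ is not a record, a contradiction. ∎

## 6. Proofs of Theorems 2 and 1

Write $\mathfrak a_{(l)}=\prod(\mathfrak a_h+\mathfrak m^l)^{r_h}$. If $\mathfrak a_{(l)}$ and $\mathfrak a$ have the same mld, then any divisor computing the former computes the latter, because $a_E(X,\mathfrak a)\le a_E(X,\mathfrak a_{(l)})$. For a given $\mathfrak a$, the two mlds agree for large $l$, as one sees from a divisor computing $\operatorname{mld}_P(X,\mathfrak a)$.

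Étale coordinates identify the ideals containing a power of $\mathfrak m$, the divisors centred at $P$, and their log discrepancies with those at $0\in\mathbb A^3$. Finally, when $I=\{r_1,\dots,r_e\}$, we may multiply together the factors with equal exponents and write $\mathfrak a=\prod_{h=1}^e\mathfrak a_h^{r_h}$, allowing unit ideals.

### Proof of Theorem 2

By these remarks we may assume that $X=\mathbb A^3$, that $P=0$, and that each $\mathfrak a_h$ contains a power of $\mathfrak m$. Let $E_0$ compute the mld, and put $b=\operatorname{ord}_{E_0}\mathfrak m$. Order the coordinates $x_1,x_2,x_3$ so that $\operatorname{ord}_{E_0}x_3=b$. Pull $\mathfrak a$ back to $R$ by
$$(x_1,x_2,x_3)=(t^bx,\ t^by,\ t^b).$$
This map has Jacobian $b\,t^{3b-1}$, and $\mathfrak mR=(t^b)$. By (F3), each $v\in\mathcal V$ restricts to $c\operatorname{ord}_E$, with $c\ge1$ and $E$ centred at $P$, and
$$c\operatorname{ord}_E\mathfrak m=b,\qquad cA(E)=\kappa(v)+3b,\qquad c\,a_E(X,\mathfrak a)=\ell(v)+3b.\tag{10}$$

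If the mld is finite, call $v$ *good* when $\ell(v)+3b\le\operatorname{mld}_P(X,\mathfrak a)$. If it is $-\infty$, call $v$ good when $\ell(v)+3b<0$. By (10), the divisor $E$ attached to a good $v$ computes the mld.

Good valuations exist. The field extension adjoins a $b$-th root of $x_3$, and $\operatorname{ord}_{E_0}x_3=b$, so it is unramified over $\operatorname{ord}_{E_0}$. An extension of $\operatorname{ord}_{E_0}$ therefore has $c=1$, $v(t)=1$ and $v(x),v(y)\ge0$. It is good.

Choose a good $v$ with $n=\kappa(v)$ minimal. Any $v'\in\mathcal V$ with $\kappa(v')<n$ is not good, so $\ell(v')>\ell(v)$ and $\ell(v')\ge-3b$. In particular $v$ is a record. If $n\ge2$, then Lemma 4(2) and Theorem 3 give
$$-3b\le\ell(v^-)\le n-1-(1+\varepsilon)(n-2)=1-\varepsilon(n-2).$$
So in all cases $n\le2+(3b+1)/\varepsilon\le(2+4/\varepsilon)b$. By (10),
$$\frac{A(E)}{\operatorname{ord}_E\mathfrak m}=\frac{n+3b}{b}\le5+\frac4\varepsilon .\qquad∎$$

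### Proof of Theorem 1

**(C).** Take an integer $l>L/\min I$. Let $E$ be given by Theorem 2 for $\mathfrak a=\prod\mathfrak a_h^{r_h}$, and put $\mathfrak b=\prod\mathfrak b_h^{r_h}$.

If $\operatorname{ord}_E\mathfrak a_h<l\operatorname{ord}_E\mathfrak m$ for all $h$, then $\operatorname{ord}_E\mathfrak b_h=\operatorname{ord}_E\mathfrak a_h$ for all $h$. Otherwise $\operatorname{ord}_E\mathfrak b_h\ge l\operatorname{ord}_E\mathfrak m$ for some $h$, and then $a_E(X,\mathfrak b)<0$. In either case $\operatorname{mld}_P(X,\mathfrak b)\le\operatorname{mld}_P(X,\mathfrak a)$. Symmetry gives equality.

**(D).** By (C) and the opening remarks, it suffices to treat $e$-tuples of ideals on $\mathbb A^3$ containing a fixed power $\mathfrak m^l$. Each such ideal is generated by $\mathfrak m^l$ and a bounded number of polynomials of degree less than $l$. So the tuples are parametrised by an affine space.

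By resolution, generic smoothness and noetherian induction, this space is a finite union of locally closed sets over each of which $\mathfrak m\prod\mathfrak a_h$ has a fibrewise log resolution. On each resolution, some divisor over the origin computes the mld. These divisors have only finitely many values of $A$.

**(E).** This is a special case of (D).

**(A) and (B).** Suppose one of them fails. For (A), take $\mathfrak c_\nu\in I$ with strictly increasing non-negative mlds. For (B), take $\mathfrak c_\nu=\mathfrak a_\nu\mathfrak b_\nu^{t_\nu}$ with mld equal to $a$ and with $t_\nu>0$ strictly increasing.

Discard the factors that are trivial at the point. Blowing up the point shows that the exponents of $\mathfrak c_\nu$ have sum at most $3$. They are also bounded away from $0$. By the DCC, after passing to a subsequence we have
$$\mathfrak c_\nu=\prod_{h=1}^e\mathfrak c_{\nu h}^{\,r_{\nu h}},$$
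with $e$ fixed and each $r_{\nu h}$ non-decreasing in $\nu$, with finite limit $r_h$. In case (B) we can arrange that at least one exponent is strictly increasing.

Put $\mathfrak c'_\nu=\prod_h\mathfrak c_{\nu h}^{\,r_h}$. By (D), its mld is computed by a divisor $E_\nu$ with $A(E_\nu)$ bounded. Since $a_{E_\nu}(\mathfrak c_\nu)\ge0$, the integers $\operatorname{ord}_{E_\nu}\mathfrak c_{\nu h}$ are bounded too. Pass to a subsequence on which all these integers are constant. Then $\mu=a_{E_\nu}(\mathfrak c'_\nu)$ is constant, and $a_{E_\nu}(\mathfrak c_\nu)\to\mu$. Hence $\mu\ge0$, and
$$\mu=\operatorname{mld}(\mathfrak c'_\nu)\le\operatorname{mld}(\mathfrak c_\nu)\le a_{E_\nu}(\mathfrak c_\nu)\longrightarrow\mu .$$

In case (A), this contradicts the strict increase of $\operatorname{mld}(\mathfrak c_\nu)$. In case (B), it gives $\mu=a$. But then the first inequality is strict, because the exponent of a non-trivial factor has been raised. So $a<a$, a contradiction. ∎
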